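\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{intthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{para}[lem]{}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathsf L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}

\begin{document}

\title{Foxby equivalence without finiteness conditions}
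\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the bimodules over arbitrary associative rings for which
Foxby equivalence holds on both left and right modules. They are
described by a pro-zero condition, which replaces the finiteness
conditions in the definition of a semidualizing bimodule. Over a
commutative noetherian ring, every module with this property is
semidualizing. We show that this converse fails over commutative
domains, and even over rings that are noetherian on both sides.
\end{abstract}

\maketitle

\section*{Introduction}

Holm and White \cite{HW} carried the theory of semidualizing modules,
which began with Foxby \cite{Fo}, to a pair of associative rings $R$
and $S$. Their semidualizing bimodules ${}_SC_R$ are the same as
Wakamatsu tilting bimodules \cite{Wa}. In particular, they are required
to have resolutions by finitely generated projective modules on both
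sides. The main theorem of \cite{HW} provides, for such a bimodule, the
following inclusions and equivalences of categories.
\[
\xymatrix@C=20ex@R=3.5ex{
\PP(R) \ar@{^(->}[d] \ar@<0.7ex>[r]^-{C\otimes_R-} &
\PP_C(S) \ar@{^(->}[d] \ar@<0.7ex>[l] \\
\F(R) \ar@{^(->}[d] \ar@<0.7ex>[r] &
\F_C(S) \ar@{^(->}[d] \ar@<0.7ex>[l] \\
\A_C(R) \ar@<0.7ex>[r] & \B_C(S) \ar@<0.7ex>[l] \\
\I_C(R) \ar@{^(->}[u] \ar@<0.7ex>[r] &
\I(S) \ar@{^(->}[u] \ar@<0.7ex>[l]^-{\Hom_S(C,-)}
}
\]
Here $\PP$, $\F$, $\I$ denote the projective, flat and injective
modules; the other classes are recalled in \ref{classes}. All of them
make sense for any bimodule $C$. We say that \emph{Foxby equivalence
holds for $C$ on left modules} if the displayed inclusions and
equivalences are valid. It holds \emph{on right modules} if the same is
true for $C$ viewed as an $(R^\op,S^\op)$-bimodule. For a semidualizing
bimodule both statements hold. We ask for which bimodules they hold, and
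whether these bimodules must be semidualizing.

Ferraro and Lyle \cite{FL} recently showed, under noetherian and finite
resolution hypotheses, that the inclusions of the flat and the injective
modules in these classes are equivalent to the homothety and Ext
conditions. Bennis, El Maaouy, Garc\'ia Rozas and Oyonarte \cite{BEGO}
study the classes for arbitrary modules, imposing conditions such as
self-smallness and self-orthogonality on all direct sums of copies of
$C$. The $\infty$-tilting theory of Positselski and
\v{S}\v{t}ov\'i\v{c}ek \cite{PS} also allows large modules, but in
general replaces $R$-modules by contramodules. In the other direction,
Trlifaj's theorem that $*$-modules are finitely generated \cite{Tr}
suggests that an equivalence of this kind might force finiteness.

In Section~\ref{sec:pro} we define \emph{pro-semidualizing} bimodules.
The definition involves only the finite subcomplexes of one free
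resolution of $C$ on each side. Section~\ref{sec:foxby} shows that it is
the exact hypothesis for the theorem of Holm and White.

\begin{intthm}[{\bf Foxby equivalence}]\label{thm1}
For any bimodule ${}_SC_R$ the following are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item Foxby equivalence holds for $C$ on left modules and on right
modules.
\item The injective $S$-modules lie in $\B_C(S)$, and the injective
$R^\op$-modules lie in $\B_C(R^\op)$.
\item The bimodule $C$ is pro-semidualizing.
\end{enumerate}
If $C$ is a module over a commutative ring $R=S$, or if ${}_SC$ has a
resolution by countably generated free modules, then Foxby equivalence
on left modules alone implies these conditions.
\end{intthm}

The last assertion does need a hypothesis: in Section~\ref{sec:sides} we
give a bimodule for which Foxby equivalence holds on left modules but
not on right modules.

Section~\ref{sec:finite} proves a converse to the theorem of Holm and
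White. The terminology is explained in \ref{faithful}.

\begin{intthm}\label{thm2}
Let $S$ be left coherent, $R$ right coherent, and ${}_SC_R$ any
bimodule. Assume that $C$ is faithful, or that injectives generate for
both $S$ and $R^\op$. Then Foxby equivalence holds for $C$ on left
modules if and only if $C$ is semidualizing.
\end{intthm}

This applies to all commutative noetherian rings and all
Iwanaga--Gorenstein rings. It is natural to expect the same conclusion
for all noetherian rings. Sections~\ref{sec:comm} and~\ref{sec:noeth}
disprove this, and show that Theorem~\ref{thm1} covers many more
bimodules than \cite{HW}.

\begin{intthm}\label{thm3}
In each of the following situations there is a pro-semidualizing
$(S,S)$-bimodule $C$ that is finitely generated on neither side.
\begin{enumerate}[\quad\rm(a)]
\item $S$ is a commutative domain and $C$ is a faithful $S$-module in
the sense of \ref{faithful}. One domain has infinitely many
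non-isomorphic such modules.
\item $S$ is a commutative coherent domain and $C$ is an ideal.
\item $S$ is left and right noetherian.
\end{enumerate}
\end{intthm}

We do not settle whether the ring in (c) can be a finite dimensional
algebra.

\section{Background}\label{sec:back}

\begin{para}
Modules are left modules unless stated otherwise, and right $R$-modules
are identified with $R^\op$-modules. Throughout, $C={}_SC_R$ is a
bimodule. A module over a commutative ring is regarded as a symmetric
bimodule. We write $M^+=\Hom_\ZZ(M,\mathbb Q/\ZZ)$.

Following \cite{HW}, the bimodule $C$ is \emph{semidualizing} if
${}_SC$ and $C_R$ have resolutions by finitely generated projective
modules, the homothety maps $S\to\Hom_{R^\op}(C,C)$ and
$R\to\Hom_S(C,C)$ are bijective, and
$\Ext_S^{\geqslant1}(C,C)=0=\Ext_{R^\op}^{\geqslant1}(C,C)$.
\end{para}

\begin{para}\label{classes}
Let $\mu_M\colon M\to\Hom_S(C,C\otimes_RM)$ and
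$\nu_N\colon C\otimes_R\Hom_S(C,N)\to N$ be the unit and the counit. The
\emph{Auslander class} $\A_C(R)$ consists of the $R$-modules $M$ with
$\mu_M$ bijective and
\[
\Tor^R_{\geqslant1}(C,M)=0=\Ext_S^{\geqslant1}(C,C\otimes_RM).
\]
The \emph{Bass class} $\B_C(S)$ consists of the $S$-modules $N$ with
$\nu_N$ bijective and
\[
\Ext_S^{\geqslant1}(C,N)=0=\Tor^R_{\geqslant1}(C,\Hom_S(C,N)).
\]
The classes $\PP_C(S)$ and $\F_C(S)$ are the essential images of
$\PP(R)$ and $\F(R)$ under $C\otimes_R-$. The class $\I_C(R)$ is the
essential image of $\I(S)$ under $\Hom_S(C,-)$.

As in \cite[Section 4]{HW}, the triangle identities show that the two
functors are inverse equivalences between $\A_C(R)$ and $\B_C(S)$. This
uses no hypothesis on $C$. Therefore Foxby equivalence holds on left
modules if and only if
\[
\F(R)\subseteq\A_C(R)\quad\text{and}\quad\I(S)\subseteq\B_C(S).
\]
\end{para}

\begin{para}\label{faithful}
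We call $C$ \emph{faithful} if the functors $\Hom_S(C,-)$ and
$\Hom_{R^\op}(C,-)$ kill no nonzero module. This is the condition used
in \cite[Section 3]{HW}. By character duality it implies that
$C\otimes_R-$ kills no nonzero module.

\emph{Injectives generate} for $S$ if the only localizing subcategory of
the derived category $\mathrm D(S)$ that contains the injective modules
is $\mathrm D(S)$ itself. This holds if $S$ is commutative noetherian or
if ${}_SS$ has finite injective dimension; see Rickard
\cite[Section 3]{Ri}.
\end{para}

An inverse system $\{H_Q\}$ over a directed set is \emph{pro-zero} if
for each $Q$ there is $Q'\geqslant Q$ such that $H_{Q'}\to H_Q$ is zero.
The following facts are standard. The use we make of the first one is
modeled on the theory of weakly proregular sequences \cite{Sc}.

\begin{lem}\label{prozero}
Let $\{H_Q\}$ be an inverse system of $S$-modules over a directed poset
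in which every element has finitely many predecessors.
\begin{enumerate}[\quad\rm(a)]
\item The system is pro-zero if and only if
$\varinjlim\Hom_S(H_Q,I)=0$ for every injective module $I$.
\item If it is pro-zero, then $\varprojlim^pH_Q=0$ for all
$p\geqslant0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) One implication is clear. For the other, embed $H_Q$ in an injective
module and use that the embedding vanishes in the colimit.

(b) By induction on the number of predecessors, choose an order
preserving map $f$ with $fQ\geqslant Q$ and $H_{fQ}\to H_Q$ zero. The
derived limits are computed by the complex with terms
$\prod_{Q_0\leqslant\dots\leqslant Q_p}H_{Q_0}$. The operator
\[
(hc)(Q_0,\dots,Q_{p-1})=\sum_j(-1)^j
c(Q_0,\dots,Q_j,fQ_j,\dots,fQ_{p-1})
\]
is a homotopy between the identity and a map that factors through the
maps $H_{fQ_0}\to H_{Q_0}$. So the complex is contractible.
\end{proof}

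\section{Pro-semidualizing bimodules}\label{sec:pro}

\begin{para}
Choose a free resolution $P$ of $C_R$, with augmentation
$\varepsilon\colon P_0\to C$, and a basis of each $P_j$. Call a
subcomplex $Q\subseteq P$ \emph{finite} if it is spanned by finitely
many basis elements. The finite subcomplexes form a poset as in
Lemma~\ref{prozero}, and their union is $P$. Each one gives a complex of
$S$-modules
\[
\LL(Q)=\quad 0\to S\to\Hom_{R^\op}(Q_0,C)\to\Hom_{R^\op}(Q_1,C)\to\cdots
\]
in which $s\in S$ maps to $s\varepsilon|_{Q_0}$. Under restriction these
complexes form an inverse system.
\end{para}

\begin{defn}\label{def}
The bimodule $C$ is \emph{pro-semidualizing} if
\begin{enumerate}[\quad(h1)]
\item the system $\{\HH^i\LL(Q)\}_Q$ is pro-zero for every $i$, and
\item the same holds for the complexes
$0\to R\to\Hom_S(Q_0,C)\to\cdots$ obtained from a free resolution of
${}_SC$.
\end{enumerate}
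\end{defn}

Suppose that each $P_j$ is finitely generated. Then large finite
subcomplexes agree with $P$ in any given range of degrees. So (h1) says
exactly that $S\cong\Hom_{R^\op}(C,C)$ and
$\Ext_{R^\op}^{\geqslant1}(C,C)=0$. In particular, semidualizing
bimodules are pro-semidualizing. Part (a) of the next result shows that
the definition is independent of the choices made.

\begin{prop}\label{main}
Let ${}_SC_R$ be any bimodule.
\begin{enumerate}[\quad\rm(a)]
\item Condition {\rm(h1)} holds if and only if $\I(S)\subseteq\B_C(S)$.
\item If {\rm(h1)} holds, then every flat right $S$-module lies in
$\A_C(S^\op)$.
\item If $C_R$ has a resolution by countably generated free modules and
$S^{(\NN)}$ lies in $\A_C(S^\op)$, then {\rm(h1)} holds.
\end{enumerate}
The symmetric statements hold for {\rm(h2)}.
\end{prop}

\begin{proof}
(a) Let $I$ be an injective $S$-module and put $U=\Hom_S(C,I)$. Since
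$Q_j$ is finitely generated free, evaluation gives an isomorphism
\[
Q_j\otimes_RU\cong\Hom_S(\Hom_{R^\op}(Q_j,C),I).
\]
Hence $\varinjlim_Q\Hom_S(\LL(Q),I)$ is the complex
\[
\cdots\to P_1\otimes_RU\to P_0\otimes_RU\to I\to0,
\]
whose last map is $\nu_I\circ(\varepsilon\otimes U)$. It is exact if and
only if $I\in\B_C(S)$. Its homology groups are
$\varinjlim\Hom_S(\HH^i\LL(Q),I)$, so Lemma~\ref{prozero}(a) applies.

(b) Let $G$ be a flat right $S$-module and put $N=G\otimes_SC$. Then
\[
G\otimes_S\LL(Q)=\quad
0\to G\to\Hom_{R^\op}(Q_0,N)\to\Hom_{R^\op}(Q_1,N)\to\cdots.
\]
The inverse limit of these complexes is $0\to G\to\Hom_{R^\op}(P,N)$,
and it is exact if and only if $G\in\A_C(S^\op)$.

The terms are inverse systems on which $\varprojlim^{\geqslant1}$
vanishes. Indeed, this is true for constant systems. The system
$\{\Hom_{R^\op}(Q_j,N)\}$ is the product, over the basis elements $b$ of
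$P_j$, of the systems with value $N$ when $b\in Q$ and $0$ otherwise.
Each factor is the quotient of a constant system by a pro-zero one, and
derived limits commute with products.

The cohomology systems $\{G\otimes_S\HH^i\LL(Q)\}$ are pro-zero. So, by
Lemma~\ref{prozero}(b), the systems $Z^i$ of cocycles and $B^i$ of
coboundaries have the same derived limits. Starting from the left end,
induction on $i$ shows that $\varprojlim^{\geqslant1}Z^i=0$ for all $i$.
Thus the limit of the $i$th terms maps onto
$\varprojlim B^{i+1}=\varprojlim Z^{i+1}$, and the limit complex is
exact.

(c) Take $P$ with countable bases and a cofinal chain
$Q(1)\subseteq Q(2)\subseteq\cdots$ of finite subcomplexes. The tower
$\{\LL(Q(n))^{(\NN)}\}$ has surjective transition maps. Its limit is
exact, by the first paragraph of (b) with $G=S^{(\NN)}$. Fix $i$ and put
$H_n=\HH^i\LL(Q(n))$. The Milnor sequences give
$\varprojlim H_n^{(\NN)}=0=\varprojlim^1H_n^{(\NN)}$. By a theorem of
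Emmanouil \cite{Em}, the vanishing of $\varprojlim^1H_n^{(\NN)}$ is
equivalent to the Mittag-Leffler condition for $\{H_n\}$. The stable
images then form a tower of surjections with limit zero. So they are
zero, and $\{H_n\}$ is pro-zero.
\end{proof}

\section{Foxby equivalence}\label{sec:foxby}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Clearly (i) implies (ii), and (ii) is equivalent to (iii) by
Proposition~\ref{main}(a). Assume (iii). Then (h1) gives
$\I(S)\subseteq\B_C(S)$ and (h2) gives $\F(R)\subseteq\A_C(R)$, by parts
(a) and (b) of the proposition. By \ref{classes}, Foxby equivalence
holds on left modules. By symmetry it holds on right modules.

Now suppose only that it holds on left modules. Then (h1) holds and
$R^{(\NN)}\in\A_C(R)$. Over a commutative ring (h2) is the same as (h1).
In the countable case (h2) follows from Proposition~\ref{main}(c).
\end{proof}

The strengthened equivalence for faithfully semidualizing bimodules in
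\cite[Section 5]{HW} extends as well.

\begin{cor}\label{dims}
Let $C$ be faithful and pro-semidualizing. If two terms of a short exact
sequence lie in $\A_C(R)$, or in $\B_C(S)$, then so does the third. For
each $n$, the diagram in the introduction remains valid when $\PP$,
$\F$, $\PP_C$, $\F_C$ are replaced by the modules having an exact
resolution of length at most $n$ by these classes, and $\I$, $\I_C$ by
the modules having such a coresolution.
\end{cor}

\begin{proof}
Consider the complexes $M\in\mathrm D^{\mathrm b}(R)$ for which
$C\Lo_RM$ is bounded and the unit $M\to\RHom_S(C,C\Lo_RM)$ is
invertible. They form a triangulated subcategory containing $\A_C(R)$.
Let $M\neq0$ be a module in this subcategory, and let $s$ be maximal
with $\Tor^R_s(C,M)\neq0$. Then
$\HH_s(M)\cong\Hom_S(C,\Tor^R_s(C,M))\neq0$. So $s=0$ and
$M\in\A_C(R)$. This proves the first assertion for $\A_C(R)$. For
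$\B_C(S)$ use the counit and the last nonzero $\Ext_S^s(C,N)$, which is
not killed by $C\otimes_R-$.

It follows that all kernels and cokernels in the finite resolutions and
coresolutions of the statement lie in $\A_C(R)$ or $\B_C(S)$. Hence the
two functors keep these complexes exact.
\end{proof}

\section{When finiteness is forced}\label{sec:finite}

We use three standard facts; see \cite[Section 3.2]{EJ}. Over a right
coherent ring $R$, the left modules $R^\kappa$ are flat, and so is $E^+$
for every injective right module $E$. A right module $M$ is finitely
presented if and only if $M\otimes_RR^\kappa\to M^\kappa$ is bijective
for all sets $\kappa$. For such $M$, the evaluation map
$M\otimes_RE^+\to\Hom_{R^\op}(M,E)^+$ is bijective.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Semidualizing bimodules satisfy Foxby equivalence. Assume conversely
that it holds for $C$ on left modules.

We first show that $C_R$ is finitely presented. Let $Y$ be the cone of
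$C\otimes_RR^\kappa\to C^\kappa$. Both $R$ and $R^\kappa$ lie in
$\A_C(R)$. So $\RHom_S(C,-)$ turns this map into the identity of
$R^\kappa$, and $\RHom_S(C,Y)=0$.

If $C$ is faithful, then $Y$ is exact, since otherwise $\Hom_S(C,-)$
would kill its top homology. Suppose instead that injectives generate
for $S$. An injective module $I$ lies in $\B_C(S)$, so tensoring a free
resolution of $\Hom_S(C,I)$ with $C$ gives a resolution of $I$ by direct
sums of copies of $C$. Thus the localizing subcategory generated by $C$
contains the injectives, and hence contains $S$. Again $Y$ is exact. In
both cases $C_R$ is finitely presented.

Next we show that Foxby equivalence holds on right modules. Let $E$ be
an injective right $R$-module. There are isomorphisms
\[
\Tor^S_i(\Hom_{R^\op}(C,E),C)^+\cong
\Ext^i_S(C,\Hom_{R^\op}(C,E)^+)\cong\Ext^i_S(C,C\otimes_RE^+).
\]
For $i=0$ they identify $(\nu_E)^+$ with $\mu_{E^+}$. Since $E^+$ is
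flat, it lies in $\A_C(R)$, and therefore $E\in\B_C(R^\op)$. So
condition (ii) of Theorem~\ref{thm1} holds.

The first part of the proof now applies to the opposite bimodule and
shows that ${}_SC$ is finitely presented. By coherence, $C$ has
resolutions by finitely generated projective modules on both sides. The
remaining axioms say that $R\in\A_C(R)$ and $S\in\A_C(S^\op)$.
\end{proof}

\begin{cor}
Let $R$ be commutative noetherian and let $C$ be any $R$-module. Then
$\B_C(R)$ contains the injective modules if and only if $C$ is finitely
generated and semidualizing.
\end{cor}

\begin{proof}
Combine Theorems~\ref{thm1} and~\ref{thm2} with \ref{faithful}.
\end{proof}

\section{Examples over commutative rings}\label{sec:comm}

In this section $k$ is a field. The \emph{trace ideal} of an $R$-module
$C$ is the sum of the images of all homomorphisms $C\to R$.

\begin{prop}\label{trace}
Let $C$ be an ideal of a commutative domain $R$. Suppose that its trace
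ideal contains arbitrarily long sequences that are regular on both $R$
and $C$. Then $C$ is pro-semidualizing.
\end{prop}

\begin{proof}
Let $I$ be injective, put $U=\Hom_R(C,I)$, and let $Y$ be the cone of
$C\Lo_RU\to I$. By Theorem~\ref{thm1} it suffices to show that $Y$ is
exact.

First, the trace ideal kills $\HH(Y)$. Let $f=\beta(c_0)$, where
$\beta\colon C\to R$ and $c_0\in C$. Since $C$ is an ideal,
$\beta(c)c'=\beta(c')c$ for all $c,c'\in C$. Thus multiplication by $f$
on $C$ factors through $R$, and $f$ kills $\Tor^R_{\geqslant1}(C,U)$.
Define $\psi\colon I\to C\otimes_RU$ by
$\psi(y)=c_0\otimes(c\mapsto\beta(c)y)$. Then $\nu_I\psi=f$ and
\[
\psi\nu_I(c\otimes\varphi)=c_0\otimes\beta(c)\varphi=fc\otimes\varphi.
\]
So $f$ also kills the kernel and the cokernel of $\nu_I$.

Let $K$ be the Koszul complex on a sequence of length $n$ as in the
statement. The complex $K\otimes_RU\cong\Hom_R(\Hom_R(K,C),I)$ has
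homology only in degree $n$, and so does $K\otimes_RI$. Hence
$\HH_j(K\otimes_RY)=0$ for $j<n$. If $s$ is minimal with
$\HH_s(Y)\neq0$, then $\HH_s(K\otimes_RY)\cong\HH_s(Y)$, because the
sequence kills this module. Thus $s\geqslant n$ for every $n$, which is
impossible.
\end{proof}

The next example proves Theorem~\ref{thm3}(a).

\begin{ex}
Grade $T=k[x_i,y_i\mid i\geqslant1]$ by $\deg x_i=1$ and $\deg y_i=-1$.
Let $R=T_0=k[x_iy_j]$, and let $\m$ be the ideal of $R$ generated by the
$x_iy_j$. Fix $d\neq0$. Multiplication by a power of $y_1$ or $x_1$
identifies $T_d$ with an ideal of $R$. Its trace ideal contains
$T_dT_{-d}=\m^{|d|}$. The elements $(x_iy_i)^{|d|}$ form a regular
sequence on $T$, hence on its $R$-summands $R$ and $T_d$. By
Proposition~\ref{trace}, the module $T_d$ is pro-semidualizing.

The vector space $T_d/\m T_d$ is infinite dimensional, so $T_d$ is not
finitely generated. If $\Hom_R(T_d,N)=0$, then the trace ideal kills
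$N$. If $N$ were nonzero, it would then contain $R/\m$, which is a
quotient of $T_d$. So $T_d$ is faithful. Finally, an isomorphism
$T_d\cong T_e$ is multiplication by a fraction. The elements of each of
these modules have greatest common divisor $1$ in $T$. So the fraction
is a scalar, and $d=e$.

For comparison, the analogous determinantal rings in finitely many
variables have at most two semidualizing modules \cite{SaW}.
\end{ex}

Theorem~\ref{thm3}(b) comes from an idempotent ideal of the kind used in
almost ring theory.

\begin{ex}\label{almost}
Let $W=k[x_i^{1/2^j}\mid i,j\geqslant1]$, and let $\m$ be the kernel of
the augmentation $W\to k$. The ring $W$ is coherent, being a direct
limit of noetherian rings along flat maps. The ideal $\m$ is not
finitely generated. In one variable the augmentation ideal is flat and
idempotent. Hence the K\"unneth formula and a direct limit give
\[
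k\Lo_Wk\cong k,\qquad\text{that is,}\qquad\m\Lo_Wk=0.
\]

Let $I$ be injective and $F$ flat, and put $W_n=W/(x_1,\dots,x_n)$.
Koszul complexes show that $\Tor^W_j(W_n,I)$ and $\Ext_W^j(W_n,F)$
vanish for $j\neq n$. As $k$ is a $W_n$-module for every $n$, change of
rings gives
\[
k\Lo_WI=0\qquad\text{and}\qquad\RHom_W(k,F)=0.
\]
The restriction map $I\to\Hom_W(\m,I)$ is surjective, and its kernel is
killed by $\m$. Therefore both maps in
\[
\m\Lo_W\Hom_W(\m,I)\longleftarrow\m\Lo_WI\longrightarrow I
\]
are isomorphisms, and they are compatible with $\nu_I$. So
$I\in\B_\m(W)$, and $\m$ is pro-semidualizing.
\end{ex}

\section{An example over a noetherian ring}\label{sec:noeth}

We first reduce Theorem~\ref{thm3}(c) to finding a suitable ring
homomorphism.

\begin{prop}\label{square}
Let $A\to B$ be a ring homomorphism with $B\Lo_AB\cong B$ via
multiplication. Assume that $B\Lo_AI=0=E\Lo_AB$ for all injective left
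$A$-modules $I$ and all injective right $A$-modules $E$. Set
\[
S=\begin{pmatrix}A&0\\A&A\end{pmatrix}\qquad\text{and}\qquad
C=\begin{pmatrix}A&A\\B&A\end{pmatrix}.
\]
Under matrix multiplication, $C$ is a pro-semidualizing
$(S,S)$-bimodule.
\end{prop}

\begin{proof}
Reflection in the antidiagonal exchanges left and right modules and
replaces $A\to B$ by $A^\op\to B^\op$. By Theorem~\ref{thm1} it thus
suffices to show $\I(S)\subseteq\B_C(S)$.

Let $e_1,e_2$ be the diagonal idempotents. An $S$-module $N$ is a map of
$A$-modules $(N_1\to N_2)$, where $N_j=e_jN$. Every injective $S$-module
is a summand of a product of copies of $S^+$. Hence it is a summand of a
direct sum of two modules of the forms $(I\to0)$ and $(I=I)$, with
injective $A$-modules $I$. Let $N$ have one of these two forms, and put
$Y=\Hom_S(C,N)$. The columns of $C$ are $Ce_1=(A\to B)$ and
$Ce_2=(A=A)$. Thus $Y_2=N_1$, and
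\[
Y=\begin{cases}(I=I)&\text{if }N=(I\to0),\\
(\Hom_A(B,I)\to I)&\text{if }N=(I=I).\end{cases}
\]

The first row $e_1C$ is isomorphic to $e_2S$. So $e_1C\Lo_SY=Y_2$, and
$\nu_N$ is bijective on first components. The second row fits into an
exact sequence of right $S$-modules
\[
0\to e_1S\to e_2S\oplus(B\otimes_Ae_1S)\to e_2C\to0.
\]
This gives a triangle
\[
Y_1\to Y_2\oplus(B\Lo_AY_1)\to e_2C\Lo_SY\to,
\]
where the map $Y_2\to e_2C\Lo_SY$ induces the structure map of
$C\otimes_SY$.

If $N=(I\to0)$, then $B\Lo_AY_1=0$ and $Y_1=Y_2$. So $e_2C\Lo_SY=0$, as
required. If $N=(I=I)$, then $Y_1$ is a $B$-module, and so
$Y_1\to B\Lo_AY_1$ is an isomorphism. Hence $Y_2\to e_2C\Lo_SY$ is an
isomorphism. Now both $C\otimes_SY$ and $N$ have bijective structure
maps, so $\nu_N$ is bijective on second components too. In both cases
the higher Tor groups vanish, and $N\in\B_C(S)$.
\end{proof}

The homomorphism will come from the following result.

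\begin{prop}\label{ring}
There is a left and right noetherian ring $\Lambda$ with a surjection
onto a division ring $K$ such that
\[
\Tor^\Lambda_{\geqslant1}(K,K)=0\qquad\text{and}\qquad
\Ext_\Lambda^{\geqslant0}(K,\Lambda)=0=
\Ext_{\Lambda^\op}^{\geqslant0}(K,\Lambda).
\]
\end{prop}

Modules without any extensions with the ring were recently found over
finite dimensional algebras \cite{OA}; here the condition on Tor is
needed as well. Our ring is related to Shaul's counterexample to
Gorenstein symmetry \cite{Sh}. That example is a twisted ring of dual
numbers over a hereditary ring, and it uses an infinite tensor product
of quaternion algebras going back to Stafford and Warfield \cite{SW}. We
use algebras of degree three, together with a localization in the manner
of Nagata. Degree three is what allows vanishing on both sides.

\begin{para}\label{gamma}
Let $k$ be a field containing a primitive cube root of unity $\omega$.
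Let $\mathcal Q$ be the $k$-algebra generated by $u_n,v_n$ for
$n\in\ZZ$, where $v_nu_n=\omega u_nv_n$ and all other pairs of
generators commute. It is a domain. It is free over the central
polynomial ring $Z$ in the elements $x_n=u_n^3$ and $y_n=v_n^3$. Put
$z_n=(y_n-1)/x_n$. The polynomial ring $k[x_n,z_n\mid n\in\ZZ]$ contains
$Z$. Let $O$ be its localization at the polynomials divisible by no
$x_n$, and set
\[
\Gamma=O\otimes_Z\mathcal Q.
\]
This is a subring of a central localization of $\mathcal Q$, so it is a
domain. Every element of $\Gamma$ lies in a module-finite
$O$-subalgebra. The shift $n\mapsto n+1$ defines an automorphism
$\sigma$ of $\Gamma$.

Every nonzero element of $O$ is a unit times a monomial in the $x_n$.
Moreover, $O/x_nO$ is the field $k(z_n;\,x_m,y_m\mid m\neq n)$, because
$g+x_n$ is a unit of $O$ for every nonzero polynomial $g$ not involving
$x_n$. The element $u_n$ is normal, and $y_n\equiv1$ modulo $x_n$. Hence
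\[
\Gamma/u_n\Gamma\cong\Delta_n[v_n]/(v_n^3-1),
\]
where $v_n$ is central and $\Delta_n$ is generated over $O/x_nO$ by the
$u_m,v_m$ with $m\neq n$. The ring $\Delta_n$ is a central localization
of a domain and is algebraic over $O/x_nO$. So it is a division ring.
Consequently $\Gamma/u_n\Gamma$ is the product of the three division
rings
\[
K_{n,i}=\Gamma/(u_n,v_n-\omega^i),\qquad i\in\ZZ/3.
\]
For distinct pairs $(n,i)$ these are quotients by distinct maximal
ideals.

A nonzero one-sided ideal of $\Gamma$ contains a nonzero element
$c\in O$, since $\Gamma$ is a domain integral over $O$. On either side,
$\Gamma/c\Gamma$ has a finite filtration by modules $\Gamma/u_n\Gamma$,
so it has finite length. Thus $\Gamma$ is left and right noetherian.
\end{para}

\begin{lem}\label{exttor}
The module $K_{n,i}$ has projective dimension at most one on both sides.
For every $\Gamma$-module $N$ there are isomorphisms of abelian groups
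\[
\Ext^1_\Gamma(K_{n,i},N)\cong K_{n,i+1}\otimes_\Gamma N
\qquad\text{and}\qquad
\Tor_1^\Gamma(K_{n,i},N)\cong\Hom_\Gamma(K_{n,i-1},N).
\]
\end{lem}

\begin{proof}
Write $u=u_n$ and $v=v_n$, and use the bimodule sequence
$0\to\Gamma u\to\Gamma\to\prod_iK_{n,i}\to0$. It proves the first
assertion. Evaluation at $u$ identifies
$\Ext^1_\Gamma(\Gamma/\Gamma u,N)$ with $N/uN$. As $uv=\omega^{-1}vu$,
right multiplication by $v$ on $\Gamma/\Gamma u$ induces $\omega^{-1}v$
on $N/uN$. Similarly,
$\Tor_1^\Gamma(\Gamma/u\Gamma,N)=\{u\otimes y\mid uy=0\}$, and
$v(u\otimes y)=u\otimes\omega vy$. Now take eigenspaces for the
eigenvalue $\omega^i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ring}]
Let $\fa$ be the kernel of the surjection
$\Gamma\to K_{0,1}\times K_{1,-1}$. By Lemma~\ref{exttor} it is
projective on both sides. In the skew polynomial ring
$\Gamma[\theta;\sigma]$, where $\theta\gamma=\sigma(\gamma)\theta$,
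consider the bimodule $X=\fa\theta=\theta\sigma^{-1}(\fa)$. It is
finitely generated and projective on both sides. Let
$\Lambda=\Gamma\oplus X$ be the trivial extension, with $X^2=0$. It is
left and right noetherian. Let $K=K_{0,0}$, viewed as a quotient of
$\Lambda$.

\emph{Step 1: computations over $\Gamma$.} Put $M_p=K_{p,0}$.
Lemma~\ref{exttor} gives
\begin{equation}\tag{$\dagger$}
\Tor^\Gamma_{\geqslant0}(\Gamma/\fa,M_p)=0=
\Ext_\Gamma^{\geqslant0}(M_p,\Gamma/\fa)
\qquad\text{for }p\geqslant1.
\end{equation}
It also gives $\Tor_1^\Gamma(K_{0,1},\Gamma/\fa)=0$. Since
$K_{0,1}\to K_{0,1}\otimes_\Gamma\Gamma/\fa$ is bijective, it follows
that
\begin{equation}\tag{$\dagger\dagger$}
\Ext^1_\Gamma(M_0,X)\cong K_{0,1}\otimes_\Gamma\fa=0.
\end{equation}

The autoequivalence $\Gamma\theta\otimes_\Gamma-$ takes $M_p$ to
$M_{p+1}$ and $\Gamma$ to a copy of $\Gamma$. The functor
$X\otimes_\Gamma-$ is this autoequivalence followed by
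$\fa\otimes_\Gamma-$. So $(\dagger)$ gives
$X\otimes_\Gamma M_p\cong M_{p+1}$ for $p\geqslant0$. We claim that
\begin{equation}\tag{$*$}
X\otimes_\Gamma-\colon\Ext^1_\Gamma(M_p,\Gamma)\longrightarrow
\Ext^1_\Gamma(M_{p+1},X)\quad\text{is bijective for }p\geqslant0.
\end{equation}
Let $N=M_{p+1}$, and let $\iota\colon\fa\otimes_\Gamma-\to\mathrm{id}$
be multiplication. For $\xi\in\Ext^1_\Gamma(N,\Gamma)$, naturality gives
$\iota_\Gamma\circ(\fa\otimes\xi)=\xi\circ\iota_N$. By $(\dagger)$, the
map $\iota_N$ is bijective and $\iota_\Gamma$ induces a bijection on
$\Ext^1_\Gamma(N,-)$. So $\xi\mapsto\fa\otimes\xi$ is bijective, which
proves $(*)$.

\emph{Step 2: passage to $\Lambda$.} Splicing the exact sequences
$0\to M_{p+1}\to\Lambda\otimes_\Gamma M_p\to M_p\to0$ gives an exact
complex of $\Lambda$-modules
\[
\cdots\to\Lambda\otimes_\Gamma M_1\to\Lambda\otimes_\Gamma M_0\to K\to0.
\]
As $\Lambda$ is flat over $\Gamma$, we have
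$K\Lo_\Lambda(\Lambda\otimes_\Gamma M_p)=K\Lo_\Gamma M_p$. By
Lemma~\ref{exttor} this is $K$ for $p=0$ and zero for $p\geqslant1$.
Hence $\Tor^\Lambda_{\geqslant1}(K,K)=0$.

The same complex gives a spectral sequence
\[
E_1^{p,q}=\Ext^q_\Gamma(M_p,\Lambda)\Longrightarrow
\Ext^{p+q}_\Lambda(K,\Lambda).
\]
Only the row $q=1$ is nonzero, since $\Lambda$ is a torsion-free
$\Gamma$-module and $M_p$ is torsion of projective dimension one. Its
terms are
\[
E_1^{p,1}=\Ext^1_\Gamma(M_p,\Gamma)\oplus\Ext^1_\Gamma(M_p,X).
\]
The differential applies $X\otimes_\Gamma-$ and then the multiplication
$X\otimes_\Gamma\Lambda\to\Lambda$. It is therefore zero on the second
summand and is the map $(*)$ on the first. By $(*)$ and
$(\dagger\dagger)$ the row is exact. Thus
$\Ext_\Lambda^{\geqslant0}(K,\Lambda)=0$.

\emph{Step 3: the other side.} The ring $\Gamma^\op$ is obtained by the
construction in \ref{gamma} with $\omega^{-1}$ in place of $\omega$.
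Renumber its generators by $n\mapsto-n$. Then $K_{n,i}$ receives the
label $(-n,-i)$, and $\sigma^{-1}$ becomes the shift by $+1$. The ideal
$\sigma^{-1}(\fa)$ has quotient $K_{-1,1}\times K_{0,-1}$, whose factors
receive the labels $(1,-1)$ and $(0,1)$. So $(\Lambda^\op,K^\op)$ is the
pair constructed above for $\omega^{-1}$, and Step 2 applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(c)]
With $\Lambda$ and $K$ as in Proposition~\ref{ring}, let $A=\Lambda[t]$
and $B=K[t,t^{-1}]$. For every $A$-module $N$ we have
$B\Lo_AN\cong(K\Lo_\Lambda N)[t^{-1}]$. Taking $N=B$ gives
$B\Lo_AB\cong B$. An injective $A$-module $I$ is injective over
$\Lambda$. Since $\Lambda$ is noetherian, evaluation gives
\[
\Tor_i^\Lambda(K,I)\cong
\Hom_\Lambda(\Ext^i_{\Lambda^\op}(K,\Lambda),I)=0
\qquad\text{for all }i.
\]
Thus $B\Lo_AI=0$, and the same argument works for right modules.
Proposition~\ref{square} now provides a pro-semidualizing bimodule $C$
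over the ring $S$ of triangular matrices over $A$.

The ring $S$ is noetherian on both sides. If $C$ were finitely generated
over $S$ on one side, it would be finitely generated over $A$ on that
side. So would its $A$-summand $B$, which is false.
\end{proof}

\section{Left modules versus right modules}\label{sec:sides}

We finish by showing that neither half of condition (i) in
Theorem~\ref{thm1} can be omitted. In this section $k=\mathbb Q$ and
$D=\Hom_k(-,k)$. The lemma below is of a known type; compare Holt
\cite{Ho}. Zhang \cite{Zh} uses a related vanishing to separate
Gorenstein projective from Gorenstein flat modules.

\begin{lem}\label{holt}
If $G$ is an abelian group of cardinality at least $\aleph_n$, then
$\HH^i(G,N)=0$ for all $i\leqslant n$ and all free $kG$-modules $N$.
\end{lem}

\begin{proof}
The case $n=0$ is clear. Let $n\geqslant1$, argue by induction, and take
a cocycle $c\colon G^n\to N=(kG)^{(\kappa)}$. Consider the subgroups $H$
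of cardinality $\aleph_{n-1}$ with
$c(H^n)\subseteq N_H:=(kH)^{(\kappa)}$. Closing subsets under $c$ in
countably many steps shows that they form a directed family with union
$G$. The spectral sequence
$\varprojlim^p\HH^q(H,N)\Rightarrow\HH^{p+q}(G,N)$ and the induction
hypothesis give $\HH^n(G,N)=\varprojlim\HH^n(H,N)$.

For each such $H$ choose $g\notin H$. Then $N_H\oplus gN_H$ is a
$kH$-summand of $N$. The restriction of $[c]$ to $H$ is fixed by $g$,
because $g$ is central in $G$. It lies in $\HH^n(H,N_H)$, which $g$
carries to $\HH^n(H,gN_H)$. So it is zero.
\end{proof}

\begin{prop}
There is a bimodule for which Foxby equivalence holds on left modules
but not on right modules.
\end{prop}

\begin{proof}
Let $G$ be a direct sum of $\aleph_\omega$ copies of $\ZZ/2$, and put
\[
T=\begin{pmatrix}kG&kG\oplus k\\0&k\end{pmatrix},
\]
where $G$ acts trivially on the summand $k$. This summand is a submodule
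$J$ of the second column $P$ of $T$. Let $M=P/J$. For every vector space
$V$, Lemma~\ref{holt} gives
\[
\RHom_T(J,M\otimes_kV)=\RHom_{kG}(k,kG\otimes_kV)=0.
\]
Hence $\RHom_T(M,M\otimes_kV)\cong\Hom_T(P,M\otimes_kV)=V$.

The map $DM\otimes_TJ\to DM\otimes_TP$ is zero, because $JM=0$. So
$\Tor^T_1(DM,M)\cong D(kG)\otimes_{kG}k$. This group is nonzero. Indeed,
the constant function $1$ on $G$ is not a finite sum of functions
$(g-1)f$, since averaging over a finite subgroup kills such a sum.

Let $S=T\otimes_kW$, with $W$ as in Example~\ref{almost}, and regard $M$
as an $S$-module via $S\to T$. That example gives $T\Lo_ST\cong T$, so
Ext and Tor of $T$-modules are the same over $S$ as over $T$. It also
gives $\RHom_S(T,F')=0$, and hence $\RHom_S(M,F')=0$, for every flat
$S$-module $F'$. Set
\[
R=\begin{pmatrix}S&M\\0&k\end{pmatrix},\qquad
e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad C=eR=S\oplus M.
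\]

The module $C_R$ is projective, and
$C\otimes_R\Hom_S(C,I)=\Hom_S(eRe,I)=I$. Thus $\I(S)\subseteq\B_C(S)$.
Let $F$ be a flat $R$-module and put $V=(1-e)F$. Tensoring
$0\to R(1-e)R\to R\to S\to0$ with $F$ and multiplying by $e$ gives an
exact sequence
\[
0\to M\otimes_kV\to eF\to F'\to0
\]
with $F'$ flat over $S$. Therefore $\RHom_S(M,eF)\cong V$. As
$C\otimes_RF=eF$, this shows $F\in\A_C(R)$. So Foxby equivalence holds
on left modules.

The right $R$-module $E=D(R(1-e))$ is injective, and
$\Hom_{R^\op}(C,E)=DM$. Since $\Tor_1^S(DM,C)\neq0$, the module $E$ is
not in $\B_C(R^\op)$.
\end{proof}

\end{document}
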